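\documentclass[reprint,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\wilson}[1]{\mathcal{C}_{#1}}
\newcommand{\BR}{\mathcal{B}}
\newcommand{\para}{\parallel}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\OPE}{\mathrm{OPE}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Constraints on $b\to s\mu^+\mu^-$ Wilson coefficients from
$\Lambda_b\to\Lambda(\to p\,\pi^-)\mu^+\mu^-$ decays without a model of the charm resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fits to $\Lambda_b\to\Lambda(\to p\,\pi^-)\mu^+\mu^-$ at low recoil have so far replaced the
non-local charm amplitudes by their operator product expansion. We derive the necessary and
sufficient condition for the binned angular distribution to be compatible with given coefficients
$\wilson{10}$ and $\wilson{10'}$ when these amplitudes are arbitrary functions of $q^2$.
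The condition bounds the axial couplings from both sides. It also yields a test of their chirality
that needs only the relative sign of two form factors and has no counterpart in
$B\to K^{(*)}\mu^+\mu^-$. With no assumption on the charm amplitudes, the LHCb data give
$|\wilson{10'}|<|\wilson{10}|$ at $95\%$ confidence and, for $\wilson{10'}=0$,
$2.7<|\wilson{10}|<5.2$ at $90\%$ confidence. To determine $\wilson{9}$ it suffices that the terms
linear in the resonant fluctuations average out, whatever the size of the fluctuations.
Using the new LHCb measurement of the normalization mode we obtain $\wilson{9}=3.8\pm0.5$,
compared with $4.8\pm0.8$ found previously under a stronger hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Measurements of rare $B$-meson decays continue to prefer a value of the Wilson coefficient
$\wilson{9}$ about one unit below that of the Standard Model (SM)~\cite{Alguero,LHCbKst}.
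Non-local charm effects can imitate such a shift. It is therefore important to study other
hadrons, and to know which conclusions survive if the charm effects are not under control.

The decay $\Lambda_b\to\Lambda(\to p\,\pi^-)\mu^+\mu^-$ serves both purposes. Its local form
factors are known from lattice QCD~\cite{DM}, and the weak decay of the $\Lambda$ analyzes the
hadron spin~\cite{BFvD,BK}. The most recent dedicated fit that we know of is by Blake, Meinel and
van Dyk~\cite{BMvD}. Combining the angular distribution with $B_s\to\mu^+\mu^-$, they found
$\wilson{9}=4.8\pm0.8$ with one free coefficient, and $\wilson{9}=4.4\pm0.8$,
$\wilson{10}=-3.8\pm0.3$ with two. Following ref.~\cite{MvD}, they described the non-local
amplitudes by the Operator Product Expansion (OPE)~\cite{GP,BBF} and four small real constants.
The data lie in the region of the broad charmonium resonances, however, where the true amplitudes
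are complex and vary rapidly. Even if these fluctuations average to zero, their squares do
not~\cite{BBNS,BBF}.

For mesons, this problem has been treated with resonance models~\cite{LZ,BHN,LHCbNonlocal} or
finite parametrizations~\cite{Ciuchini}. Model-independent relations among the angular observables
are known~\cite{Egede,MS}, but they do not involve the Wilson coefficients. In rare charm decays,
the lepton forward-backward asymmetry serves as a null test of the axial couplings that resonances
cannot spoil~\cite{GHM}.

In this paper we eliminate the non-local amplitudes exactly, and obtain the strongest constraint
on the Wilson coefficients that holds when nothing is known about them. We then add one hypothesis,
weaker than that of ref.~\cite{BMvD}, and reduce the uncertainty on $\wilson{9}$ from this decay
by about one third.

\section{Framework}

We use the effective Hamiltonian
\begin{equation}
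\mathcal{H}_{\rm eff}=-\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\frac{\alpha_e}{4\pi}
\sum_i\wilson{i}\mathcal{O}_i+\text{h.c.}\,,
\end{equation}
with the semileptonic operators
\begin{equation}
\begin{aligned}
\mathcal{O}_{9(9')}&=[\bar s\gamma_\mu P_{L(R)}b][\bar\mu\gamma^\mu\mu]\,,\\
\mathcal{O}_{10(10')}&=[\bar s\gamma_\mu P_{L(R)}b][\bar\mu\gamma^\mu\gamma_5\mu]\,,
\end{aligned}
\end{equation}
and any dipole and four-quark operators. At the scale $4.2\GeV$ the SM values are
$\wilson{9}=4.27$ and $\wilson{10}=-4.16$. We work at leading order in QED and neglect the muon
mass, since $4m_\mu^2/q^2<0.003$ in the bin $15\GeV^2\le q^2\le20\GeV^2$.

For each lepton chirality there are four transversity amplitudes, labeled $\perp_1$, $\para_1$,
$\perp_0$ and $\para_0$. We collect them in column vectors and write
\begin{equation}
A^{L}(q^2)=V-a\,,\qquad A^{R}(q^2)=V+a\,.
\label{eq:split}
\end{equation}
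A photon couples only to the vector current of the muons. All non-local effects are therefore
contained in $V$, together with $\wilson{7^{(\prime)}}$ and $\wilson{9^{(\prime)}}$.
The axial part $a$ is local~\cite{BFvD}:
\begin{equation}
\begin{aligned}
a_{\perp_1}&=-\sqrt2NC_\perp\phi_{\perp_1}\,,& a_{\para_1}&=+\sqrt2NC_\para\phi_{\para_1}\,,\\
a_{\perp_0}&=+\sqrt2NC_\perp\phi_{\perp_0}\,,& a_{\para_0}&=-\sqrt2NC_\para\phi_{\para_0}\,.
\end{aligned}
\end{equation}
Here $C_\perp=\wilson{10}+\wilson{10'}$ and $C_\para=\wilson{10}-\wilson{10'}$ may be complex.
With $M=m_{\Lambda_b}$, $m=m_\Lambda$, $s_\pm=(M\pm m)^2-q^2$ and the form factors of
ref.~\cite{DM},
\begin{equation}
\begin{aligned}
\phi_{\perp_1}&=\sqrt{2s_-}\,f_\perp\,,&\phi_{\perp_0}&=(M+m)\sqrt{s_-/q^2}\,f_+\,,\\
\phi_{\para_1}&=\sqrt{2s_+}\,g_\perp\,,&\phi_{\para_0}&=(M-m)\sqrt{s_+/q^2}\,g_+\,,
\end{aligned}
\end{equation}
and
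\begin{equation}
N^2=N_0\,q^2\sqrt{s_+s_-}\,,\quad
N_0=\frac{G_F^2\alpha_e^2|V_{tb}V_{ts}^*|^2}{3\cdot2^{11}\pi^5M^3}\,.
\end{equation}

For column vectors $x$ and $y$, let
$\langle x,y\rangle=\tau_{\Lambda_b}\int dq^2\,x\,y^\dagger$, integrated over the bin.
We define the Hermitian matrices
\begin{equation}
\begin{aligned}
S&=\langle A^L,A^L\rangle+\langle A^R,A^R\rangle\,,\\
D&=\langle A^L,A^L\rangle-\langle A^R,A^R\rangle\,,\\
G&=2\langle a,a\rangle\,.
\end{aligned}
\end{equation}
The branching fraction in the bin is $\BR=\tr S$. Let $K_1,\dots,K_{34}$ be the angular
observables, normalized to $2K_1+K_2=1$. The two chiralities do not interfere, so every product
$\BR K_i$ is a known linear function of $S$ and $D$~\cite{BK}.

We need explicit expressions only for the transverse helicity amplitudes
$A_\pm=(A_{\para_1}\pm A_{\perp_1})/\sqrt2$. Equations (3.29) and (3.30) of ref.~\cite{BFvD} give
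their diagonal entries as
\begin{equation}
S_\pm=\BR\,(K_2\pm\hat K_5)\,,\qquad D_\pm=\BR\,(\hat K_6\pm K_3)\,,
\label{eq:SD}
\end{equation}
where $\hat K_i=K_i/\alpha$ and $\alpha$ is the $\Lambda\to p\,\pi^-$ asymmetry parameter.
These relations hold for any $\Lambda_b$ polarization. The corresponding entries of $G$ are
\begin{equation}
\begin{aligned}
G_\pm={}&\tfrac12\big(J_{\perp_1}|C_\perp|^2+J_{\para_1}|C_\para|^2\big)\\
&\mp J_\times\big(|\wilson{10}|^2-|\wilson{10'}|^2\big)\,,
\end{aligned}
\label{eq:G}
\end{equation}
with
\begin{equation}
\begin{aligned}
J_i&=4\tau_{\Lambda_b}\int dq^2\,N^2\phi_i^2\,,\\
J_\times&=4\tau_{\Lambda_b}\int dq^2\,N^2\phi_{\perp_1}\phi_{\para_1}\,.
\end{aligned}
\end{equation}
We also write $J_T=J_{\perp_1}+J_{\para_1}$ and $J=J_T+J_{\perp_0}+J_{\para_0}$.
The integrals are evaluated in the appendix.

We consider two treatments of the non-local effects:
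\begin{description}
\item[free] The components of $V$ are arbitrary square-integrable complex functions of $q^2$.
Nothing can then be learned about $\wilson{9}$ or $\wilson{9'}$, since their contributions can be
absorbed into $V$.
\item[linear duality] The remainder $R=V-V^{\OPE}$ averages to zero against the smooth amplitudes,
\begin{equation}
\langle R,a\rangle=\langle R,V^{\OPE}\rangle=0\,.
\label{eq:lin}
\end{equation}
Its size, phase and helicity structure are otherwise unrestricted.
\end{description}
The calculation of ref.~\cite{BMvD} is the special case $R=0$, if its four constants are counted
as part of $V^{\OPE}$. Those constants shift the effective value of $\wilson{9}$ by a few
hundredths, which we neglect.

Under linear duality we study two of the scenarios of ref.~\cite{BMvD}. In scenario $(9)$ only
$\wilson{9}$ varies, and in scenario $(9,10)$ so does $\wilson{10}<0$. Both are real, and all
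other coefficients take their SM values.

\section{Data}

We use the following inputs, with statistical and systematic errors combined in quadrature.
\begin{enumerate}
\item The LHCb moment analysis~\cite{LHCb18}, together with
$\alpha=0.750\pm0.010$~\cite{BESIII}, gives
\begin{equation}
\begin{aligned}
K_2&=+0.308\pm0.041\,,\\
K_3&=-0.261\pm0.030\,,\\
\hat K_6&=+0.439\pm0.075\,.
\end{aligned}
\label{eq:data}
\end{equation}
We do not use the correlation matrix of these moments. For our limits we add their errors
\emph{linearly}, which bounds the standard deviation of a linear combination for any correlation.

\item The branching fraction was measured relative to $\Lambda_b\to J/\psi\Lambda$~\cite{LHCb15}.
It equals $(3.49\pm0.26)\times10^{-7}$ if the normalization mode has the branching fraction
$3.7\times10^{-4}$, a value that carried a $27\%$ uncertainty in ref.~\cite{BMvD}.
LHCb has since measured $\BR(\Lambda_b\to J/\psi\Lambda)=(3.34\pm0.31)\times10^{-4}$~\cite{LHCb26}.
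Rescaling gives
\begin{equation}
\BR=(3.15\pm0.37)\times10^{-7}\,.
\label{eq:BR}
\end{equation}

\item The SM predictions of ref.~\cite{DM} in this bin, based on the OPE, are
$d\BR/dq^2=0.756(70)\times10^{-7}\GeV^{-2}$, $F_L=0.409(13)$, $A^\ell_{\rm FB}=-0.350(13)$ and,
for $\alpha=0.642$, $A^{\ell\Lambda}_{\rm FB}=0.1398(43)$. In our notation,
\begin{equation}
\begin{aligned}
\BR&=3.78(35)\times10^{-7}\,,& K_2&=0.296(7)\,,\\
K_3&=-0.233(9)\,,&\hat K_6&=0.290(9)\,.
\end{aligned}
\label{eq:SM}
\end{equation}
We assign the relative error of this branching fraction, $9.3\%$, to the overall normalization of
all our theoretical rates.

\item In scenario $(9,10)$ only, we use
$\overline{\BR}(B_s\to\mu^+\mu^-)=(3.34\pm0.27)\times10^{-9}$~\cite{PDG}. Its ratio to the SM value
$(3.66\pm0.14)\times10^{-9}$~\cite{BBS} corresponds to $|\wilson{10}|=4.0\pm0.2$.
\end{enumerate}
All errors are treated as Gaussian. The numbers below follow by direct arithmetic from these
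inputs and the appendix.

\section{Results}

Items 1 to 4 hold for free non-local amplitudes. Items 5 to 7 assume linear duality.

\begin{enumerate}
\item \emph{The exact constraint.} Fix $a$, and let $S$ and $D$ be Hermitian matrices.
There exists a function $V$ that reproduces $S$ and $D$ if and only if
\begin{equation}
Q(t)\equiv S-tD+(t^2-1)\,G\succeq0
\label{eq:main}
\end{equation}
for all real $t$, where $\succeq0$ means positive semidefinite.

We prove this for any number $n$ of amplitudes. From eq.~\eqref{eq:split},
\begin{equation}
\begin{aligned}
S-G&=2\langle V,V\rangle\,,\\
-D&=2\langle V,a\rangle+2\langle a,V\rangle\,.
\end{aligned}
\label{eq:gram}
\end{equation}
Hence $Q(t)=2\langle V+ta,V+ta\rangle$, which shows necessity.

Sufficiency rests on the quadratic case of the matrix Fej\'er--Riesz factorization~\cite{RR},
which we prove directly. Let $Z$ range over the positive semidefinite $2n\times2n$ matrices, with
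$n\times n$ blocks $Z_{jk}$. The triples $(Z_{11},Z_{12}+Z_{21},Z_{22})$ form a convex cone.
The cone is closed, because a triple fixes $\tr Z$ and thereby bounds $Z$.

Suppose that eq.~\eqref{eq:main} holds and that $(S-G,-D,G)$ lies outside this cone. A separating
hyperplane then provides Hermitian matrices $X_0$, $X_1$, $X_2$ with
\begin{equation*}
\begin{pmatrix}X_0&X_1\\X_1&X_2\end{pmatrix}\succeq0
\end{equation*}
and
\begin{equation*}
T\equiv\tr\,[X_0(S-G)-X_1D+X_2G]<0\,.
\end{equation*}
Adding a small positive multiple of the identity to $X_0$ preserves both properties, so we may take
$X_0$ to be invertible. Let $u_k$ be orthonormal eigenvectors of $X_0^{-1/2}X_1X_0^{-1/2}$ with
real eigenvalues $t_k$, and set $v_k=X_0^{1/2}u_k$. Then
\begin{gather*}
X_0=\sum_kv_kv_k^\dagger\,,\qquad X_1=\sum_kt_kv_kv_k^\dagger\,,\\
X_2=\sum_kt_k^2v_kv_k^\dagger+Y\,,
\end{gather*}
where $Y=X_2-X_1X_0^{-1}X_1\succeq0$ is the Schur complement. It follows that
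\begin{equation*}
T=\sum_kv_k^\dagger Q(t_k)v_k+\tr(YG)\ge0\,,
\end{equation*}
which is a contradiction.

Thus some $Z\succeq0$ has the triple $(S-G,-D,G)$. Write $Z$ as the Gram matrix of vectors
$y_1,\dots,y_n,e_1,\dots,e_n\in\mathbb{C}^{2n}$. The $e_i$ and the functions $\sqrt2a_i$ have the
same Gram matrix $G$, so $e_i\mapsto\sqrt2a_i$ defines an isometry on the span of the $e_i$.
The function space is infinite dimensional, so this extends to an isometry $U$ on
$\mathbb{C}^{2n}$. The functions $V_i=Uy_i/\sqrt2$ satisfy eq.~\eqref{eq:gram}, which completes
the proof.

The four unknown functions can therefore be replaced, without approximation, by one $8\times8$
matrix $Z\succeq0$ with $Z_{22}=G$. The extension $U$ can be chosen among smooth functions, so
requiring smoothness adds no constraint. For $C\!P$-averaged data the same proof applies to the
direct sum of the $\Lambda_b$ and $\bar\Lambda_b$ function spaces. Then $G$ is replaced by its
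$C\!P$ average, which leaves eq.~\eqref{eq:G} unchanged.

\item \emph{Closed form.} The transverse diagonal entries of eq.~\eqref{eq:main} read
\begin{equation}
S_h-t_hD_h+(t_h^2-1)\,G_h\ge0\,,\quad h=\pm\,,
\label{eq:witness}
\end{equation}
for all real $t_h$. For $G_h>0$ this is equivalent to $D_h^2\le4G_h(S_h-G_h)$, or to
\begin{equation}
\big|\sqrt{L_h}-\sqrt{R_h}\big|\le\sqrt{2G_h}\le\sqrt{L_h}+\sqrt{R_h}\,.
\label{eq:triangle}
\end{equation}
Here $L_h=(S_h+D_h)/2$ and $R_h=(S_h-D_h)/2$ are the branching fractions for definite lepton
chirality and $\Lambda$ helicity. By eq.~\eqref{eq:SD}, all four are measurable.

If only $\BR$, $K_2$, $K_3$, $K_5$ and $K_6$ are used, the sole further condition is
\begin{equation}
\BR\,(1-2K_2)\ge J_{\perp_0}|C_\perp|^2+J_{\para_0}|C_\para|^2\,.
\label{eq:long}
\end{equation}
This is the longitudinal trace of $Q(0)\succeq0$. Conversely, item 1 with $n=1$ constructs $V_+$
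and $V_-$, and the longitudinal components of $V$ can be scaled to supply the remaining rate.

To eliminate $K_5$, write $G_\pm=\BR\gamma\,(1\mp\eta)$, so that
\begin{equation}
\begin{aligned}
\gamma&=\frac{J_{\perp_1}|C_\perp|^2+J_{\para_1}|C_\para|^2}{2\BR}\,,\\
\eta&=\frac{2J_\times(|\wilson{10}|^2-|\wilson{10'}|^2)}
{J_{\perp_1}|C_\perp|^2+J_{\para_1}|C_\para|^2}\,.
\end{aligned}
\end{equation}
Adding the inequalities $S_h\ge G_h+D_h^2/(4G_h)$ for the two helicities gives
\begin{equation}
K_2\ge\gamma+\frac{K_3^2+\hat K_6^2+2\eta K_3\hat K_6}{4\gamma\,(1-\eta^2)}\,.
\label{eq:closed}
\end{equation}
In the SM, $\gamma=0.164$ and $\eta=0.813$. With eq.~\eqref{eq:SM} the two sides are $0.296$ and
$0.292$, so the SM nearly saturates the bound. The reason is that
$\wilson{9}\simeq-\wilson{10}$ suppresses $A^R$. Summed over $h$, the central SM values give
$\sqrt{R/L}\simeq0.1$, which sets the relative half-width of the window~\eqref{eq:triangle} for
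precise SM-like data.

\item \emph{Chirality of the axial coupling.} Minimizing the right-hand side of
eq.~\eqref{eq:closed} over $\gamma$ gives
\begin{equation}
(1-\eta^2)K_2^2\ge K_3^2+\hat K_6^2+2\eta K_3\hat K_6\,.
\end{equation}
Thus $K_3^2+\hat K_6^2>K_2^2$ is possible only if $\eta K_3\hat K_6<0$. The SM predicts such an
excess.

For a statistical test we need a linear version. We add eq.~\eqref{eq:witness} for $t_-=7/5$ and
$t_+=1/5$, and use eqs.~\eqref{eq:SD} and~\eqref{eq:G}:
\begin{equation}
\begin{gathered}
J_\times\big(|\wilson{10}|^2-|\wilson{10'}|^2\big)\ge\tfrac{25}{24}\,\BR\,\Omega\,,\\
\Omega\equiv\tfrac45\hat K_6-\tfrac35K_3-K_2\,.
\end{gathered}
\label{eq:omega}
\end{equation}
The weights $(4/5,3/5)$ follow the direction of $(\hat K_6,-K_3)$ in the SM, where $\Omega=0.08$.
The form factors $f_\perp$ and $g_\perp$ have the same sign in the bin, so $J_\times>0$.
With no other hadronic input, $|\wilson{10'}|\ge|\wilson{10}|$ then implies $\Omega\le0$.
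The data give $\Omega=0.200\pm0.119$, which is $1.68\sigma$ above zero. Hence
\begin{equation}
|\wilson{10'}|<|\wilson{10}|\qquad(95\%\ \text{CL})\,.
\label{eq:chir}
\end{equation}
For uncorrelated moments the error would be $0.075$ and the significance $2.7\sigma$.

The standard mesonic observables cannot give such a result at any precision. For a narrow $K^*$,
the $B\to K^*(\to K\pi)\mu^+\mu^-$ distribution depends only on $|A_i^L|^2+|A_i^R|^2$, on
$A_0^LA_\para^{L*}+A_0^{R*}A_\para^R$, and on $A_j^LA_\perp^{L*}-A_j^{R*}A_\perp^R$ with
$j=0,\para$~\cite{Egede}. These are invariant under
\begin{equation*}
A_\perp^{L,R}\to-(A_\perp^{R,L})^*\,,\qquad A_{0,\para}^{L,R}\to(A_{0,\para}^{R,L})^*\,.
\end{equation*}
This map changes the free amplitude $V$, and sends $C_\perp\to C_\perp^*$ and
$C_\para\to-C_\para^*$. It therefore exchanges $|\wilson{10}|$ and $|\wilson{10'}|$.
The rates of $B\to K\mu^+\mu^-$ and $B_s\to\mu^+\mu^-$ involve the axial couplings only through
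$|C_\perp|$ and $|C_\para|$, and are also unchanged. A similar advantage of baryons was noted for
$b\to s\nu\bar\nu$, where no photon-mediated amplitude is present, in ref.~\cite{AR}.

\item \emph{Size of the axial coupling.} Adding eq.~\eqref{eq:witness} for $t_+=t_-=2$, and again
for $t_+=t_-=1/2$, gives
\begin{equation}
\tfrac13(2\hat K_6-K_2)\le\gamma\le\tfrac23(2K_2-\hat K_6)\,.
\end{equation}
The lower and upper bounds are measured to be $0.190\pm0.064$ and $0.118\pm0.105$. For given
Wilson coefficients, $\gamma$ has a $15\%$ error from $\BR$ and the theory normalization, which we
add in quadrature. Allowing $1.645\sigma$ on each side yields $0.083<\gamma<0.307$.
Since $2\BR/J_T=88.1$, we find
\begin{equation}
2.7<\sqrt{0.23\,|C_\perp|^2+0.77\,|C_\para|^2}<5.2
\label{eq:c10}
\end{equation}
at $90\%$ CL. For $\wilson{10'}=0$ the square root is $|\wilson{10}|$. No information from
$B_s\to\mu^+\mu^-$ enters.

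The measured $\hat K_6$ is two standard deviations above its SM value, and the central values in
eq.~\eqref{eq:data} lie outside the physical region, as LHCb has noted~\cite{LHCb18}. This does not
affect the coverage of linear tests. It does make eqs.~\eqref{eq:chir} and~\eqref{eq:c10} stronger
than expected for a sample of this size.

A weaker two-sided limit survives without $K_6$. We set $\wilson{10'}=0$ and add
eq.~\eqref{eq:long} to eq.~\eqref{eq:witness} with $t_-=-t_+=t$:
\begin{equation*}
\BR\,(1+2tK_3)+(t^2J_T-J)\,|\wilson{10}|^2\ge0\,.
\end{equation*}
The choices $t=4$ and $t=1/2$ place $J|\wilson{10}|^2/\BR$ between $0.126\pm0.028$ and
$0.870\pm0.035$. The same procedure then gives $1.4<|\wilson{10}|<5.6$ at $90\%$ CL.

\item \emph{Consequences of linear duality.} Inserting eq.~\eqref{eq:lin} into
eq.~\eqref{eq:gram} gives
\begin{equation}
D=D^{\OPE}\,,\qquad S=S^{\OPE}+E\,,
\end{equation}
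with $E=2\langle R,R\rangle\succeq0$. Every $E\succeq0$ can occur, because the functions allowed by
eq.~\eqref{eq:lin} still form an infinite-dimensional space. The resonances can therefore change
the normalized observables by any amount that such an $E$ allows. They leave $\BR K_3$ and
$\BR K_6$ unchanged, and they can only increase $\BR$.

Our fits use only $\BR K_3=(\BR K_3)^{\OPE}$ and $\BR\ge\BR^{\OPE}$. A shift
$\Delta=\wilson{9}-\wilson{9}^{\rm SM}$ adds $\Delta\,a/\wilson{10}$ to $V^{\OPE}$, so that
\begin{equation}
\begin{aligned}
\BR K_3&=2J_\times\wilson{10}\,(c_3+\Delta)\,,\\
\BR^{\OPE}&=\BR^{\rm SM}+J\,(2c_B\Delta+\Delta^2)\\
&\quad+J\,\big[\wilson{10}^2-(\wilson{10}^{\rm SM})^2\big]\,.
\end{aligned}
\label{eq:poly}
\end{equation}
The constants $c_3=3.65$ and $c_B=3.75$ are weighted averages of the effective SM vector coupling,
and are obtained in the appendix. With $b=10^7\BR$ and $p=-10^7\BR K_3$, we have
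\begin{equation}
\begin{aligned}
p&=0.0581\,|\wilson{10}|\,(3.65+\Delta)\,,\\
b\ge b_0&=3.78+0.1188\,(7.5\Delta+\Delta^2)\\
&\quad+0.1188\,(\wilson{10}^2-4.16^2)\,.
\end{aligned}
\end{equation}

We treat the yield and the normalized moment $K_3$ as independent. After profiling over the theory
normalization,
\begin{equation}
\chi^2=\frac{(b-3.15)^2}{0.37^2+(0.093\,b)^2}+\frac{(0.261-p/b)^2}{0.031^2}\,,
\label{eq:chi2}
\end{equation}
where the last denominator includes the theory error on $K_3$. The unknown resonances are removed
by minimizing over $b\ge b_0$.

For every entry of table~\ref{tab:chi2} this minimum lies at $b=b_0$. The second term increases
with $b$, because $p/b<0.261$, and the first increases for $b>3.15$. For the three entries with
$b_0<3.15$, the slope of the second term exceeds $6$ on $[b_0,3.15]$, while that of the first
exceeds $-4.3$. Allowing fluctuations of arbitrary size therefore costs no precision with the
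present data. The fluctuations would raise the rate and dilute the asymmetry, and the fit prefers
neither.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccccc}
Scenario & $\Delta$ & $|\wilson{10}|$ & $b_0$ & $p/b_0$ & $\chi^2$\\
\hline
SM       & $0$     & $4.16$ & $3.780$ & $0.2334$ & $2.32$\\
\hline
$(9)$    & $-1.45$ & $4.16$ & $2.738$ & $0.1942$ & $5.48$\\
         & $-0.99$ & $4.16$ & $3.014$ & $0.2133$ & $2.45$\\
         & $-0.49$ & $4.16$ & $3.372$ & $0.2265$ & $1.45$\\
         & $+0.04$ & $4.16$ & $3.816$ & $0.2337$ & $2.46$\\
         & $+0.59$ & $4.16$ & $4.347$ & $0.2357$ & $5.44$\\
\hline
$(9,10)$ & $-0.90$ & $4.01$ & $2.929$ & $0.2188$ & $2.09$\\
         & $-0.37$ & $3.97$ & $3.283$ & $0.2304$ & $1.07$\\
         & $+0.17$ & $3.92$ & $3.705$ & $0.2349$ & $2.07$\\
\end{tabular}
\end{ruledtabular}
\caption{Values of eq.~\eqref{eq:chi2} at the SM point, the minima and the ends of the quoted
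intervals. In scenario $(9,10)$ the $B_s\to\mu^+\mu^-$ term is included and $\wilson{10}$ is
profiled.}
\label{tab:chi2}
\end{table}

\item \emph{Scenario $(9)$.} An increase of $\chi^2$ by one unit gives
$\Delta=-0.49^{+0.53}_{-0.50}$, that is,
\begin{equation}
\wilson{9}=3.8\pm0.5\,.
\label{eq:c9}
\end{equation}
The $2\sigma$ interval is $[2.8,4.9]$. The result lies $0.9\sigma$ from the SM and $1.0\sigma$ from
$\Delta=-1$. It is lower than the nominal result of ref.~\cite{BMvD} mainly because that fit did
not use the branching fraction, which now lies below its SM prediction.

The result does not rely on the high value of $K_6$. Including that moment through
$\BR\hat K_6=J_T|\wilson{10}|(3.69+\Delta)$, as if it were uncorrelated with $K_3$, raises the
central value by about $0.15$ and does not widen the interval.

\item \emph{Scenario $(9,10)$.} Adding $(|\wilson{10}|-4.0)^2/0.2^2$ to eq.~\eqref{eq:chi2} gives
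\begin{equation}
\wilson{9}=3.9\pm0.5\,,\qquad\wilson{10}=-4.0\pm0.2\,.
\end{equation}
The precision on $\wilson{10}$ is set by $B_s\to\mu^+\mu^-$.
\end{enumerate}

\section{Conclusion}

Equation~\eqref{eq:main} contains all the information on the Wilson coefficients that the binned
$\Lambda_b\to\Lambda(\to p\,\pi^-)\mu^+\mu^-$ distribution provides when the non-local amplitudes
are unknown. Present data already bound the axial coupling from above and below, and favor a mainly
left-handed quark current in it. Without input on the non-local amplitudes, the standard mesonic
observables cannot decide the latter question. The same inequalities apply to the recently observed
decay $\Xi_b^-\to\Xi^-\mu^+\mu^-$~\cite{LHCbXi}, for which lattice form factors are
available~\cite{FM}.

Under linear duality, the uncertainty on $\wilson{9}$ falls from the $0.8$ of ref.~\cite{BMvD} to
$0.5$ in both scenarios. The gain in precision comes from the new normalization in
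eq.~\eqref{eq:BR}. Our analysis shows that it survives resonant fluctuations of any size that obey
eq.~\eqref{eq:lin}.

These results have limits. Linear duality remains a hypothesis, and a constant non-local offset
would shift the extracted $\wilson{9}$ by the same amount. Our intervals are Gaussian confidence
intervals, whereas those of ref.~\cite{BMvD} are Bayesian. We have not narrowed the numerical
intervals of its four-coefficient fit, and global fits to meson decays remain more precise within
their own hadronic assumptions~\cite{Alguero}. Applying eq.~\eqref{eq:main} to all moments with
their full covariance is the natural next step.

\appendix

\section{Form factor integrals}

We use the nominal form factors of ref.~\cite{DM} (its eq.~(38) and tables III and IV), with
$M=5.6196\GeV$ and $m=1.1157\GeV$. The inputs $|V_{tb}V_{ts}^*|=0.04088$, $\alpha_e=1/133.28$ and
$\tau_{\Lambda_b}=1.466\,\mathrm{ps}$ give $4\tau_{\Lambda_b}N_0=3.417\times10^{-13}\GeV^{-8}$.

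The integrands are smooth in $\sqrt{s_-}$, and we apply the three-point Gauss--Legendre rule in
that variable:
\begin{equation}
\int dq^2\,q^2\sqrt{s_+s_-}\,F(q^2)\simeq\sum_{k=1}^3w_kF(q_k^2)\,.
\end{equation}
With the entries of table~\ref{tab:quad} we obtain, in units of $10^{-9}$,
\begin{equation}
\begin{gathered}
J_{\perp_1}=1.627\,,\quad J_{\para_1}=5.522\,,\quad J_\times=2.906\,,\\
J_{\perp_0}=1.435\,,\quad J_{\para_0}=3.292\,,\\
J_T=7.149\,,\quad J=11.88\,.
\end{gathered}
\end{equation}

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
$q_k^2$ [GeV$^2$]        & $19.748$ & $18.279$ & $15.875$\\
$w_k$ [GeV$^6$]          & $52.64$  & $299.4$  & $372.8$\\
\hline
$\phi_{\perp_1}$ [GeV]   & $1.600$ & $2.498$ & $2.720$\\
$\phi_{\para_1}$ [GeV]   & $6.129$ & $5.196$ & $4.044$\\
$\phi_{\perp_0}$ [GeV]   & $1.396$ & $2.258$ & $2.626$\\
$\phi_{\para_0}$ [GeV]   & $4.402$ & $3.904$ & $3.296$\\
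\hline
$\kappa_{\perp_1}$ [GeV$^{-1}$] & $0.255$ & $0.277$ & $0.321$\\
$\kappa_{\para_1}$ [GeV$^{-1}$] & $0.220$ & $0.243$ & $0.292$\\
$\kappa_{\perp_0}$ [GeV$^{-1}$] & $0.175$ & $0.177$ & $0.181$\\
$\kappa_{\para_0}$ [GeV$^{-1}$] & $0.214$ & $0.218$ & $0.226$\\
\end{tabular}
\end{ruledtabular}
\caption{Nodes, weights and form factor combinations for the bin $15\GeV^2\le q^2\le20\GeV^2$.}
\label{tab:quad}
\end{table}

In the SM, $V_i^{\OPE}=(\wilson{9}^{\rm eff}+2m_b\wilson{7}^{\rm eff}\kappa_i)\,a_i/\wilson{10}$,
where~\cite{BFvD,MvD}
\begin{equation}
\begin{aligned}
\kappa_{\perp_1}&=\frac{(M+m)\,h_\perp}{q^2f_\perp}\,,&
\kappa_{\perp_0}&=\frac{h_+}{(M+m)f_+}\,,\\
\kappa_{\para_1}&=\frac{(M-m)\,\tilde h_\perp}{q^2g_\perp}\,,&
\kappa_{\para_0}&=\frac{\tilde h_+}{(M-m)\,g_+}\,.
\end{aligned}
\end{equation}
Let $c_3$, $c_6$ and $c_B$ be the averages of
$\re(\wilson{9}^{\rm eff}+2m_b\wilson{7}^{\rm eff}\kappa_i)$ with the integrands of $J_\times$,
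$J_T$ and $J$ as weights. For $c_3$ the mean of $\kappa_{\perp_1}$ and $\kappa_{\para_1}$ enters.
The first two follow from the published predictions in eq.~\eqref{eq:SM}:
\begin{equation}
c_3=\frac{\BR K_3}{2J_\times\wilson{10}}=3.65\,,\qquad
c_6=-\frac{\BR\hat K_6}{J_T\wilson{10}}=3.69\,.
\end{equation}

The three averages of $\kappa$ are $0.281$, $0.269$ and $0.245\GeV^{-1}$. To estimate the small
differences between the $c$'s, we neglect the $q^2$ dependence of the effective coefficients and
take $2m_b\re\wilson{7}^{\rm eff}\simeq-2.8\GeV$. This gives $c_6-c_3\simeq0.03$, consistent with
the values above, and $c_B\simeq c_3+0.10=3.75$. Independently, the Cauchy--Schwarz inequality
requires $c_B\le(\BR^{\rm SM}/J-\wilson{10}^2)^{1/2}=3.81$. Varying $c_B$ between $3.65$ and $3.81$
changes $b_0$ by at most $0.024\,|\Delta|$, which moves the limits on $\wilson{9}$ by a few
hundredths.

\end{document}
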